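\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{corol}{Corollary}

\DeclareMathOperator{\E}{\mathbb{E}}

\title{Counting Feedback Vertex Sets in Tournaments by Random Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaspers and Mnich showed that an $n$-vertex tournament has at most $1.6740^n$ minimal feedback vertex sets.
We give a half-page proof of the stronger bound $1.603^n$.
The vertices arrive at random times, each minimal feedback vertex set defines an event, and these events are pairwise disjoint.
One application of Jensen's inequality shows that none of them is too unlikely.

A short refinement yields $1.594^n$, slightly below the bound $1.5949^n$ of Mnich and Teutrine (2018).
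As a consequence, all minimal feedback vertex sets of a tournament can be listed in $O(1.594^n)$ time and polynomial space.
\end{abstract}

\section{Introduction}
\label{sec:introduction}
A tournament is an orientation of a complete graph.
A set of vertices that meets all directed cycles is a feedback vertex set (FVS), and it is minimal if none of its proper subsets has this property.
Taking complements turns the minimal FVSs into the vertex sets of the maximal transitive subtournaments.
We ask how many of them there can be, and how quickly they can be listed.

\paragraph{Extremal Combinatorics.}
Let $M(n)$ be the largest number of minimal FVSs that a tournament on $n$ vertices can have.
Moon~\cite{Moon} placed $M(n)$ between $1.4757^n$ and $1.7170^n$ for large $n$.
Gaspers and Mnich~\cite{GM} constructed tournaments with $21^{n/7}>1.5448^n$ minimal FVSs, and proved that
\begin{equation}
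\label{eqn:gm}
M(n)\le 1.6740^n \enspace .
\end{equation}
Their induction rests on a computer search through small tournaments, a long case distinction on extreme scores, and a convex maximization over score sequences.

The shortest route to \eqref{eqn:gm} that we know of in the literature is the monotone local search of Fomin, Gaspers, Lokshtanov and Saurabh~\cite{FGLS}.
They sample part of a minimal FVS, complete it by branching on cyclic triangles, and optimize the sample size through an estimate on binomial coefficients.
This gives $(5/3)^n$ up to a polynomial factor.
The best earlier bound we know of is $1.5949^n$, proved by Mnich and Teutrine~\cite{MT} in a paper of 25 pages.

We prove
\begin{equation*}
M(n)\le e^{n/2}\le 1.649^n, \qquad\text{and by the same computation}\qquad M(n)\le 1.603^n \enspace .
\end{equation*}
The proof uses no induction, branching, case distinction or binomial estimate.
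It treats solutions of all sizes at once and loses no polynomial factor.
Changing a single probability density in it improves the bound to $1.594^n$.

The tools are classical.
Bounding the size of a family by disjoint events in a random order is the method of Lubell's proof of Sperner's theorem~\cite{Lubell}.
Our argument is closest in spirit to the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}, in which a variable is forced when it comes last in a critical clause.
Our events describe runs of the random greedy algorithm for maximal independent sets; see, for example,~\cite{KMMS}.
Changing the distribution of a random order inside Jensen's inequality is a device used by Scheder~\cite{Scheder} to analyze the PPSZ algorithm.
The Markov chain in the refinement is modeled on entropy proofs of inequalities for walks in graphs, as in~\cite{KR}.
We have not found these tools applied to $M(n)$ before.

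\paragraph{Enumeration.}
Building on Tsukiyama et al.~\cite{TIAS}, Gaspers and Mnich~\cite{GM} also showed how to list the minimal FVSs of a tournament with polynomial delay in polynomial space.
To keep this paper self-contained we give a condensed account of their algorithm, for which we claim no novelty.

\paragraph{Exact Algorithms.}
The two results of~\cite{GM} combine to a polynomial-space algorithm that finds a minimum FVS in $O(1.6740^n)$ time.
Our bounds reduce this to $O(1.594^n)$.
If only one minimum FVS is wanted, the $O(1.466^n)$-time algorithm of Kumar and Lokshtanov~\cite{KL} is faster, but it does not list the minimal ones.

\paragraph{Organization of the paper.}
Section~\ref{sec:preliminaries} fixes notation.
Section~\ref{sec:upperbound} contains the whole proof of \eqref{eqn:gm}, in the stronger form of Theorem~\ref{thm:main}.
Section~\ref{sec:refined} gives the refinement, which is not needed to recover the results of~\cite{GM}.
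Section~\ref{sec:enumeration} treats enumeration and ends with the algorithmic consequence, Corollary~\ref{cor:algorithm}.

\section{Preliminaries}
\label{sec:preliminaries}
Throughout, $T$ is a tournament on a set $V$ of $n$ vertices.
We write $u\rightarrow v$, and say that $u$ \emph{dominates} $v$, if $(u,v)$ is an arc.
A set $W\subseteq V$ is \emph{transitive} if the induced subtournament $T[W]$ has no directed cycle.
Equivalently, $W$ has a \emph{transitive order} $w_1,\dots,w_k$, in which $w_i\rightarrow w_j$ whenever $i<j$.
Let $\mathcal W$ be the family of inclusion-maximal transitive sets.
The minimal FVSs of $T$ are exactly the complements of the members of $\mathcal W$.

\begin{observation}
\label{obs:triangle}
If $W\in\mathcal W$, then every $v\notin W$ forms a cyclic triangle with two vertices $a_v,b_v\in W$.
These can be chosen consecutive in the transitive order of $W$.
\end{observation}
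\begin{proof}
If there is no $i$ with $v\rightarrow w_i$ and $w_{i+1}\rightarrow v$, then all in-neighbors of $v$ in $W$ precede all its out-neighbors in $W$.
Inserting $v$ between the two groups shows that $W\cup\{v\}$ is transitive, contrary to maximality.
\end{proof}

For every $W\in\mathcal W$ and $v\notin W$ we fix one such consecutive pair $a_v,b_v$; its dependence on $W$ is left implicit.

A random variable $x$ is \emph{standard exponential} if $\Pr[x>s]=e^{-s}$ for all $s\ge0$.
Its mean is $1$, and the maximum of two independent copies has mean $\int_0^\infty(2e^{-s}-e^{-2s})\,ds=3/2$.
We use Jensen's inequality in the form $\E e^{X}\ge e^{\E X}$.

\section{Upper Bound on the Number of Minimal FVSs}
\label{sec:upperbound}
Give the vertices $v\in V$ independent standard exponential \emph{arrival times} $t_v$.
For $W\in\mathcal W$, let $A_W$ be the event that
\begin{equation*}
t_v>\max(t_{a_v},t_{b_v})\qquad\text{for all } v\notin W \enspace .
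\end{equation*}

\begin{claim}
\label{cl:disjoint}
The events $A_W$, $W\in\mathcal W$, are pairwise disjoint.
\end{claim}
\begin{proof}
Suppose that $A_W$ and $A_{W'}$ both occur, with $W\ne W'$.
Let $v$ be an earliest vertex on which the two sets differ, say $v\in W'\setminus W$.
The vertices $a_v,b_v\in W$ arrive before $v$, so they lie in $W'$ as well.
Then $W'$ contains the cyclic triangle on $\{v,a_v,b_v\}$, which is impossible.
\end{proof}

\begin{claim}
\label{cl:likely}
If $W\in\mathcal W$ has $k$ vertices, then for every $\theta>0$,
\begin{equation*}
\Pr[A_W]\ \ge\ \bigl(\theta e^{1-\theta}\bigr)^{k}\,\bigl(e^{-3\theta/2}\bigr)^{n-k} \enspace .
\end{equation*}
\end{claim}
\begin{proof}
Given the arrival times of $W$, the vertices $v\notin W$ meet their conditions independently, each with probability $e^{-\max(t_{a_v},t_{b_v})}$.
Hence
\begin{equation}
\label{eqn:integral}
\Pr[A_W]=\int_{(0,\infty)^W}e^{-\Phi(t)}\,dt,
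\qquad\text{where}\quad
\Phi(t)=\sum_{w\in W}t_w+\sum_{v\notin W}\max(t_{a_v},t_{b_v}) \enspace .
\end{equation}
Substitute $t=\theta x$, and read the result as an expectation over independent standard exponentials $x_w$, whose joint density is $e^{-\sum_w x_w}$.
Since $\E\Phi(x)=k+\frac32(n-k)$, Jensen's inequality gives
\begin{equation*}
\Pr[A_W]=\theta^k\int_{(0,\infty)^W} e^{-\theta\Phi(x)}\,dx
=\theta^k\,\E\, e^{\sum_w x_w-\theta\Phi(x)}
\ \ge\ \theta^k\,e^{k-\theta k-\frac32\theta(n-k)} \enspace . \qedhere
\end{equation*}
\end{proof}

Take $\theta=1/3$.
As $e^{7/6}>3$, we have $\theta e^{1-\theta}>e^{-1/2}=e^{-3\theta/2}$, so every $A_W$ has probability at least $e^{-n/2}$.
By Claim~\ref{cl:disjoint}, $|\mathcal W|\le e^{n/2}\le1.649^n$, which proves \eqref{eqn:gm}.

The choice $\theta=0.3144$ balances the two factors better.
Then $3\theta/2=0.4716$ and $\theta-1-\ln\theta=0.47148\ldots$, so every $A_W$ has probability at least $e^{-0.4716n}$.
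Since $e^{0.4716}<1.603$, we have shown the following.

\begin{theorem}
\label{thm:main}
A tournament on $n$ vertices has at most $e^{0.4716n}\le1.603^n$ minimal FVSs.
\end{theorem}

So far we have not used that $a_v$ and $b_v$ are consecutive.
In fact the same proof bounds by $1.603^n$ the number of minimal transversals of any $n$-vertex hypergraph whose edges have at most three vertices.
There, $W$ is the complement of a minimal transversal, and $\{a_v,b_v\}$ is replaced by the other vertices of an edge contained in $W\cup\{v\}$, an empty maximum being $0$.

\section{Refined Upper Bound on the Number of Minimal FVSs}
\label{sec:refined}
We now use that $a_v$ and $b_v$ are consecutive.
The maxima in $\Phi$ are smaller when consecutive vertices of $W$ arrive close together, so we estimate \eqref{eqn:integral} with correlated times.
For a positive function $g$ and a positive probability density $p$ on the same domain, Jensen's inequality reads
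\begin{equation}
\label{eqn:jensen}
\ln\int g\ \ge\ \E_p[\ln g]-\E_p[\ln p] \enspace .
\end{equation}

\begin{claim}
\label{cl:markov}
Let $n\ge2$ and $\alpha,\gamma>0$, and put $\mu=\alpha+\gamma/2$.
If $W\in\mathcal W$ has $k$ vertices, then
\begin{equation*}
-\ln\Pr[A_W]\ \le\ k\Bigl(\mu-1+\ln\frac{\mu}{2\alpha\gamma}\Bigr)+(n-k)(\alpha+\gamma) \enspace .
\end{equation*}
\end{claim}
\begin{proof}
Every set of two vertices is transitive, so $k\ge2$.
On $(0,\infty)^2$ consider the symmetric probability density
\begin{equation*}
q(x,y)=\frac1{2\alpha\gamma}\exp\Bigl(-\frac{\min(x,y)}{\alpha}-\frac{|x-y|}{\gamma}\Bigr) \enspace .
\end{equation*}
Under $q$, the variables $\min(x,y)$ and $|x-y|$ are independent exponentials with means $\alpha$ and $\gamma$.
Hence $\max(x,y)$ has mean $\alpha+\gamma$, each coordinate has mean $\mu$, and
\begin{equation*}
h_2:=-\E_q[\ln q]=2+\ln(2\alpha\gamma) \enspace .
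\end{equation*}
Let $r$ be the density of either coordinate, and let $h_1=-\E_r[\ln r]$.
This is finite because $e^{-x/\alpha}/(2\alpha)\le r(x)\le1/\alpha$.
Applying \eqref{eqn:jensen} to $g(x)=e^{-x/\mu}/\mu$ and the density $r$ gives $h_1\le h:=1+\ln\mu$.
Moreover $h_2\le2h$, because $2\alpha\gamma\le(\alpha+\gamma/2)^2$.

Index the times of $W$ as $t_1,\dots,t_k$ along the transitive order, and let
\begin{equation*}
p(t)=r(t_1)\prod_{i=1}^{k-1}\frac{q(t_i,t_{i+1})}{r(t_i)} \enspace .
\end{equation*}
This is the density of a stationary Markov chain in which every $t_i$ has density $r$ and every pair $(t_i,t_{i+1})$ has density $q$.
Therefore $\E_p\Phi=k\mu+(n-k)(\alpha+\gamma)$, and
\begin{equation*}
-\E_p[\ln p]=(k-1)h_2-(k-2)h_1\ \ge\ (k-1)h_2-(k-2)h\ \ge\ k(h_2-h)=k\Bigl(1-\ln\frac{\mu}{2\alpha\gamma}\Bigr) \enspace .
\end{equation*}
The claim follows from \eqref{eqn:integral} and from \eqref{eqn:jensen} with $g=e^{-\Phi}$.
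\end{proof}

For $\alpha=0.18$ and $\gamma=0.2862$ we get $\alpha+\gamma=0.4662$, $\mu=0.3231$ and $\mu-1+\ln(\mu/(2\alpha\gamma))=0.46602\ldots$.
Thus every $A_W$ has probability at least $e^{-0.4662n}$.
Now $\ln1.594=0.46624\ldots$, and the case $n=1$ is trivial, so Claim~\ref{cl:disjoint} yields the refined bound.

\begin{theorem}
\label{thm:refined}
A tournament on $n$ vertices has at most $e^{0.4662n}\le1.594^n$ minimal FVSs.
\end{theorem}

Gaspers and Mnich~\cite{GM} conjecture that the true base is $21^{1/7}\approx1.5449$.
A uniform lower bound on $\Pr[A_W]$ cannot establish this.
If $n=5$ and an arc forms a cyclic triangle with each of the other three vertices, then its ends form a set $W\in\mathcal W$ with $\Pr[A_W]=1/10$, and $10^{1/5}\approx1.5849$.

\section{Enumeration with Polynomial Delay and Polynomial Space}
\label{sec:enumeration}
The algorithm in this section is that of Gaspers and Mnich~\cite{GM}.
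Let $V=\{v_1,\dots,v_n\}$, and let $\mathcal W_j$ be the family of maximal transitive sets of $T[\{v_1,\dots,v_j\}]$.
Thus $\mathcal W_0=\{\emptyset\}$ and $\mathcal W_n=\mathcal W$.
To obtain the \emph{parent} of $W\in\mathcal W_j$, where $j\ge1$, start from $W\setminus\{v_j\}$, scan $v_1,\dots,v_{j-1}$ in this order, and add each vertex that keeps the set transitive.
The parent belongs to $\mathcal W_{j-1}$.
So we have a rooted tree whose nodes at depth $j$ are the members of $\mathcal W_j$.

\begin{claim}
\label{cl:children}
For $1\le j\le n$, every $J\in\mathcal W_{j-1}$ has between $1$ and $n+1$ children, and they can be computed in polynomial time.
\end{claim}
\begin{proof}
One of $J\cup\{v_j\}$ and $J$ belongs to $\mathcal W_j$, according to whether or not $J\cup\{v_j\}$ is transitive.
Its parent is $J$.

Let $w_1,\dots,w_k$ be the transitive order of $J$.
For $0\le z\le k$, the set
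\begin{equation*}
J^z=\{w_i\mid i\le z,\ w_i\rightarrow v_j\}\cup\{v_j\}\cup\{w_i\mid i>z,\ v_j\rightarrow w_i\}
\end{equation*}
is transitive.
Any child $W$ of $J$ satisfies $W\setminus\{v_j\}\subseteq J$.
If $v_j\notin W$, then $W\subseteq J$.
If $v_j\in W$, then the in-neighbors of $v_j$ in $W$ precede its out-neighbors in $W$, so $W\subseteq J^z$ for some $z$.
By maximality, $W$ is one of the $k+2\le n+1$ sets $J,J^0,\dots,J^k$.
It remains to discard repetitions, and to test for each candidate whether it lies in $\mathcal W_j$ and has parent $J$.
This takes polynomial time.
\end{proof}

Traverse the tree depth-first, and output $V\setminus W$ at each node $W$ of depth $n$.
Only the current path and the children of its nodes have to be stored.
By Claim~\ref{cl:children} all leaves have depth $n$, so at most $2n$ edges are traversed before the first output, between two outputs, and after the last one.

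\begin{theorem}[Gaspers and Mnich~\cite{GM}]
\label{thm:delay}
The minimal FVSs of a tournament can be listed, each exactly once, with polynomial delay and in polynomial space.
\end{theorem}

The total running time is $n^{O(1)}M(n)$.
It is $O(1.603^n)$ by Theorem~\ref{thm:main} and $O(1.594^n)$ by Theorem~\ref{thm:refined}; the polynomial factor is absorbed because both bases were rounded up.
Every minimum FVS is minimal, so it suffices to remember the smallest output.

\begin{corol}
\label{cor:algorithm}
There is a deterministic algorithm that lists all minimal FVSs of an $n$-vertex tournament, and finds a minimum one, in $O(1.594^n)$ time and polynomial space.
\end{corol}

\end{document}
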